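\documentclass[english]{article}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\newtheorem{defin}[teo]{Definition}
\newtheorem{Q}[teo]{Question}

\newcommand{\system}[1]{\mbox{\fontfamily{cmss}\fontshape{n}\fontseries{m}\selectfont#1}}
\newcommand{\ZF}{\system{ZF}}
\newcommand{\ZFC}{\system{ZFC}}
\newcommand{\ZFA}{\system{ZFA}}

\DeclareMathOperator{\crt}{crt}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ord}{Ord}

\title{LD-algebras with elementary application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cramer, Ho, Miller Edwards and Trang used large cardinals to extend the free LD-algebra on one generator to an algebra whose left translations are elementary embeddings, and asked whether this can be done for more generators. We prove in \ZFC{} that it can be done for every left cancellative LD-algebra, and that in the finitely generated case there is a least such extension, with an explicit description. As a consequence, every free LD-algebra is an algebra of elementary embeddings of a model of set theory with atoms, with no large cardinal assumption.
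\end{abstract}

\section{Introduction}

An LD-algebra is a set with a binary operation that satisfies
\begin{equation*}
 a\cdot(b\cdot c)=(a\cdot b)\cdot(a\cdot c).
\end{equation*}
The law says that every left translation $b\mapsto a\cdot b$ is a homomorphism. Its best known example comes from the axiom I3: the elementary embeddings $j:V_\lambda\prec V_\lambda$ can be applied to one another, and Laver \cite{Laver} proved that any non-trivial one generates a copy of $F_1$, the free LD-algebra on one generator. Dimonte \cite{Dimonte} extended application to embeddings at the level of I0 and above. Brooke-Taylor, Cramer and Miller Edwards \cite{BCM} found, under I2, two embeddings that generate a copy of $F_2$, the free LD-algebra on two generators.

In these examples the law holds for a reason that the law itself does not record. An embedding preserves application because it preserves everything. One can ask for the same behaviour in a purely algebraic setting: we say that an LD-algebra $D$ has \emph{elementary application} if each of its left translations is an elementary embedding of $(D,\cdot)$ into itself. The free algebras do not have it, since a generator is not a product while its images under translations are. Cramer, Ho, Miller Edwards and Trang \cite{CHMT} constructed an extension $C_1$ of $F_1$ and, under large cardinal hypotheses, proved that it has elementary application and some homogeneity and universality properties. They left open whether the hypotheses are necessary, and whether the restriction to one generator is:

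\begin{Q}[{\cite[Question 67]{CHMT}}]
 \label{question}
 Is there an analogue of $C_1$ for two or more generators? In particular, is there a simply definable algebra that embeds $F_2$ and has elementary application?
\end{Q}

We answer both parts positively, and without large cardinals.

\begin{teo}
 \label{main}
 (\ZFC) Let $n\geq 1$, and let $\hat F_n$ be the LD-algebra with generators $x_{i,m}$, for $1\leq i\leq n$ and $m\in\omega$, and relations
 \begin{equation*}
  x_{i,m}=x_{1,m+1}\cdot(x_{2,m+1}\cdot(\dots(x_{n,m+1}\cdot x_{i,m+1})\dots)).
 \end{equation*}
 Then:
 \begin{enumerate}
  \item for every $m$, the elements $x_{1,m},\dots,x_{n,m}$ freely generate a copy of $F_n$, and $\hat F_n$ is the increasing union of these copies;
  \item $\hat F_n$ has elementary application; indeed, on every finitely generated subalgebra, each left translation agrees with an automorphism of $\hat F_n$;
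  \item every embedding of the copy generated by $x_{1,0},\dots,x_{n,0}$ into an LD-algebra with elementary application extends to an embedding of $\hat F_n$;
  \item $\hat F_n$ has a computable presentation.
 \end{enumerate}
\end{teo}

Freeness plays little role in the proof. We will see that an LD-algebra has an extension with elementary application exactly when it is left cancellative (Corollary \ref{characterization}). The case $n=1$ shows that the existence of such an extension of $F_1$ is a theorem of \ZFC{}. This bears on Question 66 of \cite{CHMT}, but we do not treat the other results mentioned in that question.

The method resembles the one by which application is defined in \cite{Dimonte}. There an embedding is too large to be handled at once, so the model is written as the limit of a directed system of Skolem hulls, each generated by a fixed base and finitely many parameters. The embedding is treated one piece at a time, and the pieces are put back together. We use directed systems twice. First we build an algebra as the limit of a directed system of pieces, arranged so that on each piece every translation looks like an automorphism. Then we take the elements of this algebra as the atoms of a model of set theory, and lift the translations through the hulls generated by the ordinals and finitely many atoms. The lifted maps are elementary embeddings of the whole model, and they can be applied to one another as in the I3 case. This gives a version of Laver's representation of the free algebra that holds in \ZFC{} for any number of generators (Theorem \ref{representation}).

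Two ideas are borrowed. The back-and-forth argument is Fra\"{\i}ss\'e's, for a restricted class of maps as in \cite{Kubis}. For one generator, Lemma \ref{absorption} is a form of Dehornoy's lemma on right powers (Lemma \ref{powers} below).

\section{Preliminaries}

We work in \ZFC{}. An embedding between LD-algebras is an injective homomorphism. The free LD-algebra on $x_1,\dots,x_n$ is $F_n$, the set of terms in these variables modulo the rewriting of subterms $t_1\cdot(t_2\cdot t_3)\leftrightarrow(t_1\cdot t_2)\cdot(t_1\cdot t_3)$. Free algebras on infinite sets are defined in the same way.

If $A$ is an LD-algebra and $a\in A$, then $L_a:A\to A$ is the translation $L_a(b)=a\cdot b$. We say that $A$ is \emph{left cancellative} if every $L_a$ is injective. The following two results are theorems of \ZFC{}.

\begin{teo}[Dehornoy \cite{Dehornoy1,Dehornoy2}]
 \label{cancellation}
 Free LD-algebras are left cancellative, and the word problem of $F_n$ is decidable.
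\end{teo}

\begin{lem}[Dehornoy, see {\cite[Lemma 2.7]{DJ}}]
 \label{powers}
 In $F_1$ let $u_0=x_1$ and $u_{k+1}=x_1\cdot u_k$. For every $a\in F_1$ we have $a\cdot u_k=u_{k+1}$ for all sufficiently large $k$.
\end{lem}

\begin{rem}
 \label{faithful}
 If $x$ is a generator of a free LD-algebra and $a\cdot x=b\cdot x$, then $a=b$. Moreover $x\cdot x\neq x$.
\end{rem}
\begin{proof}
 A rewriting step applies only to a subterm whose right factor is a product. So every step performed on a term $t\cdot x$ takes place inside $t$, and no step can be performed on $x$.
\end{proof}

We call $T(A)$ the set of all finite compositions of translations of $A$, including the identity. Its members are endomorphisms of $A$, and they are embeddings if $A$ is left cancellative. Composition in $T(A)$ is denoted by juxtaposition. The left distributive law can be written as
\begin{equation}
 \label{braid}
 L_aL_b=L_{a\cdot b}L_a,
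\end{equation}
and it has the following consequence.

\begin{lem}
 \label{swap}
 For all $g,d\in T(A)$ there is $d'\in T(A)$ such that $gd=d'g$.
\end{lem}
\begin{proof}
 As $g$ is an endomorphism, $gL_b=L_{g(b)}g$ for every $b$. If $d=L_{b_1}\dots L_{b_k}$, take $d'=L_{g(b_1)}\dots L_{g(b_k)}$.
\end{proof}

A \emph{back-and-forth system} between two structures is a non-empty family of partial isomorphisms such that any member can be extended, within the family, to include any given point in its domain, and likewise in its range. If the structures are countable, every member extends to an isomorphism. The finite partial elementary maps of an $\omega$-saturated structure form a back-and-forth system.

We write $\crt(j)$ for the critical point of $j$. For $j,k:V_\lambda\prec V_\lambda$, application is defined by $j\cdot k=\bigcup_{\alpha<\lambda}j(k\cap V_\alpha)$, and $\crt(j\cdot k)=j(\crt(k))$.

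Finally we need set theory with atoms, \ZFA{}; see \cite[Chapter 4]{Jech}. If $(C,\cdot)$ is an LD-algebra, the cumulative hierarchy with $C$ as its set of atoms can be simulated in \ZFC{} by tagging atoms and sets. Inside it, let $L_0(C)$ be the transitive closure of $\{C,\cdot\}$, where the operation is a set of triples, and define $L_\gamma(C)$ and $L(C)$ by iterating definability as usual. Then $L(C)\vDash\ZFA$. Our language for $L(C)$ has constants for $C$ and for the operation. As in the case of $L(\mathbb{R})$, there is a surjection
\begin{equation*}
 \Phi:\Ord\times C^{<\omega}\twoheadrightarrow L(C)
\end{equation*}
that is definable in $L(C)$ without parameters. An automorphism $\sigma$ of $(C,\cdot)$ extends to sets by $\sigma(z)=\{\sigma(y):y\in z\}$. The extension fixes the ordinals and the two constants, and it is an automorphism of every $L_\gamma(C)$. Statements about the elementarity of class maps are to be read as schemes.

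\section{The least extension with elementary application}

In this section, unless we say otherwise, $A$ is a left cancellative LD-algebra generated by $x_1,\dots,x_n$. The pieces of our directed system will all be copies of $A$. We want the system to take every translation into account, and it turns out that one bonding map is enough.

\begin{defin}
 A map $f\in T(A)$ is \emph{absorbing} if for every $g\in T(A)$ there are $h\in T(A)$ and $k\in\omega$ such that $hg=f^k$.
\end{defin}

\begin{lem}
 \label{absorption}
 The map $f=L_{x_1}L_{x_2}\dots L_{x_n}$ is absorbing.
\end{lem}
\begin{proof}
 Let $R$ be the set of all $g\in T(A)$ such that $hg=f^k$ for some $h\in T(A)$ and $k\in\omega$. It contains $f$ and the identity. We prove two closure properties.

 (a) If $g_1,g_2\in R$, then $g_1g_2\in R$. Let $h_1g_1=f^{k_1}$ and $h_2g_2=f^{k_2}$. By Lemma \ref{swap} there is $h_2'$ with $g_1h_2=h_2'g_1$, so
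 \begin{equation*}
  f^{k_1+k_2}=h_1g_1h_2g_2=(h_1h_2')g_1g_2.
 \end{equation*}

 (b) If $d_1,g,d_2\in T(A)$ and $d_1gd_2\in R$, then $g\in R$. Let $hd_1gd_2=f^k$. By Lemma \ref{swap} there is $d_2'$ with $gd_2=d_2'g$, so $(hd_1d_2')g=f^k$.

 By (b) applied to $f$, every $L_{x_i}$ is in $R$. If $L_a,L_b\in R$, then $L_{a\cdot b}L_a=L_aL_b\in R$ by (\ref{braid}) and (a), and so $L_{a\cdot b}\in R$ by (b). Therefore all translations are in $R$, and $R=T(A)$ by (a).
\end{proof}

For an absorbing $f$, let $\hat A_f$ be the direct limit of
\begin{equation*}
 A\xrightarrow{\ f\ }A\xrightarrow{\ f\ }A\xrightarrow{\ f\ }\cdots
\end{equation*}
and let $e_m:A\to\hat A_f$ be the limit maps, so that $e_m=e_{m+1}f$. Since $f$ is injective, each $e_m$ is an embedding, and $\hat A_f$ is the increasing union of their ranges. In particular it is a countable LD-algebra. We identify $A$ with $\ran(e_0)$.

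\begin{defin}
 A \emph{chart} of $\hat A_f$ is an embedding $A\to\hat A_f$ of the form $e_mg$, with $m\in\omega$ and $g\in T(A)$.
\end{defin}

\begin{lem}
 \label{charts}
 Let $u$ be a chart of $\hat A_f$.
 \begin{enumerate}
  \item For every $c\in\hat A_f$ there are a chart $u'$ and $d\in T(A)$ such that $u=u'd$ and $c\in\ran(u')$.
  \item For every $d\in T(A)$ there is a chart $u'$ such that $u=u'd$.
 \end{enumerate}
\end{lem}
\begin{proof}
 Let $u=e_mg$. For the first point, choose $k$ with $c\in\ran(e_{m+k})$, and take $u'=e_{m+k}$ and $d=f^kg$.

 For the second, use Lemma \ref{swap} to find $d'$ with $gd=d'g$. As $f$ is absorbing, there are $h$ and $k$ with $hd'=f^k$. Then
 \begin{equation*}
  u=e_{m+k}f^kg=e_{m+k}hd'g=e_{m+k}hgd,
 \end{equation*}
 and $u'=e_{m+k}hg$ is as required.
\end{proof}

\begin{prop}[Homogeneity]
 \label{homogeneity}
 Let $f$ and $f'$ be absorbing, let $u$ be a chart of $\hat A_f$ and let $v$ be a chart of $\hat A_{f'}$. Then there is an isomorphism $\sigma:\hat A_f\to\hat A_{f'}$ such that $\sigma u=v$.
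\end{prop}
\begin{proof}
 For any such pair of charts, $vu^{-1}$ is an isomorphism from $\ran(u)$ onto $\ran(v)$. It suffices to prove that these maps form a back-and-forth system. Let $c\in\hat A_f$. By Lemma \ref{charts}(1) we can write $u=u'd$ with $c\in\ran(u')$. By Lemma \ref{charts}(2), applied in $\hat A_{f'}$ to the same $d$, we can write $v=v'd$. For $a\in A$, the map $v'u'^{-1}$ sends $u(a)=u'(d(a))$ to $v'(d(a))=v(a)$. So it extends $vu^{-1}$, and it has $c$ in its domain. The other direction is symmetric.
\end{proof}

Taking the two maps $e_0$ as charts, we see that $\hat A_f$ does not depend on $f$, up to isomorphism over $A$. From now on $f$ is the map of Lemma \ref{absorption}, and we write $\hat A$ for $\hat A_f$.

\begin{teo}
 \label{elementary}
 For every $c\in\hat A$ and every finitely generated subalgebra $B$ of $\hat A$, there is an automorphism of $\hat A$ that agrees with $L_c$ on $B$. Hence $\hat A$ has elementary application.
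\end{teo}
\begin{proof}
 Choose $m$ such that $B\cup\{c\}\subseteq\ran(e_m)$, and let $c=e_m(a)$. Since $e_m$ is a homomorphism, $L_ce_m=e_mL_a$, and the right-hand side is a chart. By Proposition \ref{homogeneity} there is an automorphism $\sigma$ with $\sigma e_m=L_ce_m$. Thus $\sigma$ and $L_c$ agree on $\ran(e_m)$. It follows that every finite tuple satisfies the same formulas as its image under $L_c$.
\end{proof}

The construction adds nothing that is not forced by elementarity.

\begin{teo}[Minimality]
 \label{minimality}
 Let $D$ be an LD-algebra with elementary application. Then every embedding $i_0:A\to D$ extends to an embedding of $\hat A$ into $D$.
\end{teo}
\begin{proof}
 It is enough to show that for every embedding $i:A\to D$ there is an embedding $i':A\to D$ with $i=i'f$. Repeating this, we get embeddings $i_m$ with $i_m=i_{m+1}f$, and their limit is the embedding we want.

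 Consider the formula
 \begin{equation*}
  \psi(v_1,\dots,v_n):\qquad\exists z_1\dots\exists z_n\ \bigwedge_{r=1}^{n}\ v_r=z_1\cdot(z_2\cdot(\dots(z_n\cdot z_r)\dots)).
 \end{equation*}
 Let $y_r=i(x_r)$ and $p=L_{y_1}\dots L_{y_n}\in T(D)$. Then $D\vDash\psi(p(y_1),\dots,p(y_n))$, with witnesses $y_1,\dots,y_n$. As $p$ is a composition of elementary embeddings, $D\vDash\psi(y_1,\dots,y_n)$. Let $z_1,\dots,z_n$ be witnesses for this, and let $q=L_{z_1}\dots L_{z_n}$. Then $q$ is an embedding of $D$ into itself and $q(z_r)=y_r$. So for every term $t$,
 \begin{equation*}
  q(t(z_1,\dots,z_n))=t(y_1,\dots,y_n)=i(t(x_1,\dots,x_n)).
 \end{equation*}
 As $q$ and $i$ are injective, the tuples $(z_1,\dots,z_n)$ and $(x_1,\dots,x_n)$ satisfy the same equations. Therefore $x_r\mapsto z_r$ extends to an embedding $i':A\to D$. Finally
 \begin{equation*}
  i'(f(x_r))=q(z_r)=y_r=i(x_r)
 \end{equation*}
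 for every $r$, so $i'f=i$.
\end{proof}

Among the algebras that are built from $A$ by translations, on the other hand, $\hat A$ is the largest.

\begin{prop}[Universality]
 \label{universality}
 The direct limit of any sequence $A\xrightarrow{d_0}A\xrightarrow{d_1}\cdots$, with every $d_m\in T(A)$, embeds into $\hat A$.
\end{prop}
\begin{proof}
 Start with any chart $u_0$, and use Lemma \ref{charts}(2) to find charts $u_{m+1}$ such that $u_m=u_{m+1}d_m$. Their limit is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
 By Theorem \ref{cancellation} the construction applies to $A=F_n$. The direct limit is generated by the elements $x_{i,m}=e_m(x_i)$. Since each stage is free, a homomorphism from it into an LD-algebra is the same as an assignment of values to these elements that respects the equations $e_m(x_i)=e_{m+1}(f(x_i))$. These are the relations in the statement, so the direct limit is $\hat F_n$, and (1) follows. Points (2) and (3) are Theorems \ref{elementary} and \ref{minimality}.

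 For (4), represent $e_m(a)$ by the pair formed by $m$ and a term for $a$. Then
 \begin{equation*}
  e_m(a)=e_k(b)\iff f^k(a)=f^m(b),\qquad e_m(a)\cdot e_k(b)=e_{m+k}(f^k(a)\cdot f^m(b)).
 \end{equation*}
 So the operation is computable, and equality is decidable by Theorem \ref{cancellation}.
\end{proof}

\begin{rem}
 Any two embeddings of $F_1$ into $\hat F_1$ differ by an automorphism of $\hat F_1$, and every union of an $\omega$-chain of copies of $F_1$ embeds into $\hat F_1$.
\end{rem}
\begin{proof}
 By induction on terms, every element of $F_1$ is $g(x_1)$ for some $g\in T(F_1)$. So $T(F_1)$ is the set of all endomorphisms of $F_1$, and every embedding of $F_1$ into $\hat F_1$ is a chart. Now use Propositions \ref{homogeneity} and \ref{universality}.
\end{proof}

We can now drop the assumption of finite generation.

\begin{cor}
 \label{characterization}
 An arbitrary LD-algebra embeds into one with elementary application if and only if it is left cancellative.
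\end{cor}
\begin{proof}
 Elementary embeddings are injective, so the condition is necessary. For the converse, consider the first-order theory made of the left distributive law, the atomic diagram of the given algebra, and all the sentences
 \begin{equation*}
  \forall a\,\forall v_1\dots\forall v_k\ \big(\varphi(v_1,\dots,v_k)\leftrightarrow\varphi(a\cdot v_1,\dots,a\cdot v_k)\big),
 \end{equation*}
 for $\varphi$ in the language $\{\cdot\}$. A finite part of the diagram involves only a finitely generated subalgebra $A$, and by Theorem \ref{elementary} it holds in $\hat A$ together with the other axioms. By compactness the theory has a model.
\end{proof}

The next two corollaries show that Question \ref{question} could not have been answered by a finitely generated algebra, nor by an algebra of rank-into-rank embeddings.

\begin{cor}
 If $D$ is finitely generated and has elementary application, then all its translations are bijective. In particular $F_1$ does not embed into $D$.
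\end{cor}
\begin{proof}
 Apply the proof of Theorem \ref{minimality} with $A=D$ and with $i$ the identity. It gives an injective $i'$ such that $i'f$ is the identity, so $f$ is bijective. Given $a\in D$, choose $h\in T(D)$ and $k$ with $hL_a=f^k$. Then $h$ is surjective as well as injective, and therefore $L_a$ is bijective. Writing an arbitrary $c$ as $a\cdot b$, we get $(a\cdot a)\cdot c=a\cdot(a\cdot b)=a\cdot c$. By Remark \ref{faithful} this fails in $F_1$ for $a=c=x_1$.
\end{proof}

\begin{cor}
 \label{notI3}
 No non-empty LD-algebra of non-trivial elementary embeddings $V_\lambda\prec V_\lambda$ has elementary application.
\end{cor}
\begin{proof}
 Suppose that there is one, and choose in it $j$ with the least critical point. As $L_j(j)=j\cdot j$ is a square and $L_j$ is elementary, $j=k\cdot k$ for some $k$ in the algebra. But then $\crt(j)=k(\crt(k))>\crt(k)$.
\end{proof}

\section{Embeddings of a universe with atoms}

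The obstruction in Corollary \ref{notI3} is the critical point. In the presence of atoms a non-trivial embedding need not have one, and we now show that the obstruction then disappears.

Fix an LD-algebra $C$. For every finite $s\subseteq C$ let
\begin{equation*}
 Z_s=\{\Phi(\alpha,\vec c):\alpha\in\Ord,\ \vec c\in s^{<\omega}\}.
\end{equation*}
These classes form a directed system whose union is $L(C)$. They play the role of the hulls $Z_s$ of \cite{Dimonte}. Here all the ordinals will be fixed points, and the finite parameter is the part that moves.

\begin{defin}
 A map $t:C\to C$ that belongs to $L(C)$ is \emph{liftable} if for every limit ordinal $\gamma$, every formula $\varphi$, all ordinals $\vec\alpha<\gamma$ and all $\vec c\in C^{<\omega}$,
 \begin{equation*}
  L_\gamma(C)\vDash\varphi(\vec\alpha,\vec c)\leftrightarrow\varphi(\vec\alpha,t(\vec c)).
 \end{equation*}
\end{defin}

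Being liftable is expressed in $L(C)$ by a single formula. By reflection, if $t$ is liftable then the same equivalences hold in $L(C)$ itself. For such a $t$, define $j_t$ on $Z_s$ by
\begin{equation*}
 j_t(\Phi(\alpha,\vec c))=\Phi(\alpha,t(\vec c)).
\end{equation*}

\begin{lem}
 \label{lifting}
 These pieces cohere, and their union is an elementary embedding $j_t:L(C)\prec L(C)$ that extends $t$ and fixes every ordinal. It is definable in $L(C)$ from $t$, by a formula that does not depend on $t$.
\end{lem}
\begin{proof}
 For any $\varphi$, the statement $\varphi(\Phi(\alpha_1,\vec c_1),\dots,\Phi(\alpha_k,\vec c_k))$ is a formula about ordinals and atoms, so its truth value does not change when $t$ is applied to the atoms. For $\varphi$ the equality, this shows that $j_t$ is well defined on the union of the $Z_s$'s. For general $\varphi$ it is elementarity. The same argument for the statements $c=\Phi(\alpha,\vec c)$ and $\beta=\Phi(\alpha,\vec c)$ gives $j_t(c)=t(c)$ and $j_t(\beta)=\beta$. The last assertion is clear from the definition.
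\end{proof}

Let ${\cal E}(C)$ be the collection of all the $j_t$'s. It is coded by the set of liftable maps. Each $k\in{\cal E}(C)$ fixes the set $L_\gamma(C)$ and is definable, so $k\upharpoonright L_\gamma(C)\in L(C)$ for every $\gamma$. We can therefore define application as Laver does:
\begin{equation*}
 j\cdot k=\bigcup_{\gamma\in\Ord}j(k\upharpoonright L_\gamma(C)).
\end{equation*}

\begin{prop}
 \label{LD}
 If $j\in{\cal E}(C)$ and $t$ is liftable, then $j(t)$ is liftable and $j\cdot j_t=j_{j(t)}$. With this operation ${\cal E}(C)$ is a left cancellative LD-algebra.
\end{prop}
\begin{proof}
 By elementarity $j(t)$ is liftable. The set $j_t\upharpoonright L_\gamma(C)$ is uniformly definable from $t$ and $\gamma$, and $j(\gamma)=\gamma$, so $j$ sends it to $j_{j(t)}\upharpoonright L_\gamma(C)$. Taking the union over $\gamma$ we get $j\cdot j_t=j_{j(t)}$. Left cancellation follows, as $j$ is injective and $j_t$ determines $t$.

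 Now let $t$ and $u$ be liftable. Applying $j$ to the definition of $j_t(u)$ from $t$ and $u$ gives $j(j_t(u))=j_{j(t)}(j(u))$. The left-hand side is the restriction to $C$ of $j\cdot(j_t\cdot j_u)$, and the right-hand side is the restriction to $C$ of $(j\cdot j_t)\cdot(j\cdot j_u)$. Members of ${\cal E}(C)$ are determined by their restrictions to $C$, so the two embeddings are equal.
\end{proof}

So far ${\cal E}(C)$ might contain only the identity. The previous section provides the other members.

\begin{lem}
 \label{translations}
 Suppose that $C$ is either of the form $\hat A$, or an $\omega$-saturated LD-algebra with elementary application. Then every $L_a$ is liftable, and $a\mapsto j_{L_a}$ is a homomorphism from $C$ to ${\cal E}(C)$.
\end{lem}
\begin{proof}
 The map $L_a$ is definable from $a$, so it is in $L(C)$. Let $\vec c\in C^{<\omega}$. If $C=\hat A$, Theorem \ref{elementary} gives an automorphism of $C$ that sends $\vec c$ to $L_a(\vec c)$. If $C$ is $\omega$-saturated, the map $\vec c\mapsto L_a(\vec c)$ belongs to a back-and-forth system, so there is such an automorphism in a forcing extension where $C$ is countable. Forcing changes neither the structures $L_\gamma(C)$ nor their satisfaction relations. In both cases the automorphism extends to each $L_\gamma(C)$ and fixes the ordinals, and so $L_a$ is liftable.

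 The embedding $j_{L_a}$ fixes the operation of $C$ and sends $b$ to $a\cdot b$. It therefore sends $L_b$ to $L_{a\cdot b}$, and $j_{L_a}\cdot j_{L_b}=j_{L_{a\cdot b}}$ by Proposition \ref{LD}.
\end{proof}

A \emph{faithful action} of an LD-algebra $A$ on a set $S$ is a family of pairwise distinct injections $\ell_a:S\to S$, for $a\in A$, such that $\ell_a\ell_b=\ell_{a\cdot b}\ell_a$. For example, an algebra of I3-embeddings acts faithfully on $V_\lambda$.

\begin{teo}
 \label{representation}
 An LD-algebra embeds into ${\cal E}(C)$ for some $C$ if and only if it is left cancellative and has a faithful action. In particular every free LD-algebra does, and $F_n$ embeds into ${\cal E}(\hat F_n)$.
\end{teo}
\begin{proof}
 By Proposition \ref{LD}, ${\cal E}(C)$ is left cancellative. It acts faithfully on $C$ by restriction, because $j(t(c))=j(t)(j(c))$. Both properties pass to subalgebras.

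 Conversely, let $A$ be left cancellative, with a faithful action on a set $S$ disjoint from $A$. Extend the operation to $B=A\cup S$ by
 \begin{equation*}
  a\cdot s=\ell_a(s),\qquad s\cdot z=z\qquad(a\in A,\ s\in S,\ z\in B).
 \end{equation*}
 We check that $u\cdot(v\cdot z)=(u\cdot v)\cdot(u\cdot z)$ in $B$. If $u\in S$, both sides are $v\cdot z$. If $u\in A$ and $v\in S$, both sides are $u\cdot z$. If $u,v\in A$, the equality is the law of $A$ when $z\in A$, and the law of the action when $z\in S$. So $B$ is an LD-algebra, and it is left cancellative.

 By Corollary \ref{characterization}, $B$ is contained in an LD-algebra with elementary application. This property is first-order, so we can pass to an $\omega$-saturated elementary extension $C$. The homomorphism of Lemma \ref{translations} is injective on $A$, since $j_{L_a}\upharpoonright S=\ell_a$.

 A free LD-algebra is left cancellative, and by Remark \ref{faithful} its translations give a faithful action on itself. The same remark shows that the homomorphism from $\hat F_n$ to ${\cal E}(\hat F_n)$ is injective on $F_n$.
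\end{proof}

The embeddings that represent a free algebra are never automorphisms. Indeed $(j\cdot j)\circ j=j\circ j$, so a surjective $j$ satisfies $j\cdot j=j$. But $a\cdot a\neq a$ in a free LD-algebra, as rewriting preserves the length of the rightmost branch of a term.

The atoms cannot be avoided here: in \ZF{} no non-trivial elementary embedding of the universe into itself is definable from parameters \cite{Suzuki}. It was already known that such embeddings can exist if Foundation is dropped \cite{DGHJ}. Theorem \ref{representation} shows that, with atoms, they can generate any algebra that satisfies the two obvious necessary conditions.

\section{Open Problems}

The finitely generated free LD-algebras can be told apart by counting the elements that are not products. In $\hat F_n$ every element is a square, so this information is lost. Some of it can be recovered.

\begin{prop}
 The algebras $\hat F_n$ are pairwise non-isomorphic. If $n\geq 2$, then $\hat F_n$ is not elementarily equivalent to $\hat F_1$.
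\end{prop}
\begin{proof}
 Consider a quotient of $\hat F_n$ that satisfies the identity $a\cdot b=b$. In it $x_{i,m}$ and $x_{i,m+1}$ are identified, so it has at most $n$ elements. The map $x_{i,m}\mapsto i$ gives such a quotient with exactly $n$ elements. Therefore $\hat F_n$ determines $n$.

 By Lemma \ref{powers}, the sentence $\forall a\,\forall b\,\exists c\ (a\cdot c=b\cdot c)$ holds in $F_1$, and hence in $\hat F_1$, which is an increasing union of copies of $F_1$. Suppose that it holds in $\hat F_n$, with $n\geq 2$. Then there are $m\in\omega$ and $c\in F_n$ such that $f^m(x_1)\cdot c=f^m(x_2)\cdot c$.

 Let $\pi$ be the homomorphism from $F_n$ to the free group on $g_1,\dots,g_n$, with conjugation as the operation, that sends $x_i$ to $g_i$. Then $\pi(f^m(x_i))=w^mg_iw^{-m}$, where $w=g_1\dots g_n$. So $w^mg_2^{-1}g_1w^{-m}$ commutes with $\pi(c)$. Now $\pi(c)$ is conjugate to a generator, so it commutes only with its own powers, and the only such power with exponent sum $0$ is the identity. Hence $g_1=g_2$, a contradiction.
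\end{proof}

The invariant used in the first part of the proof is not given by a first-order formula, and we do not know whether it can be replaced by one.

\begin{Q}
 Are $\hat F_2$ and $\hat F_3$ elementarily equivalent?
\end{Q}

For algebras that are not finitely generated, Corollary \ref{characterization} uses compactness and produces nothing canonical. The proof of Theorem \ref{minimality} does not adapt directly, since it would need witnesses for infinitely many equations at once.

\begin{Q}
 Does every left cancellative LD-algebra $A$ have an extension with elementary application that embeds, over $A$, into all the others?
\end{Q}

Finally, the embeddings in ${\cal E}(C)$ move no ordinal. They reproduce the algebra of Laver's embeddings but not their critical points, and it is through critical points that I3 yields the unboundedness of the periods of the Laver tables (see \cite{DJ}). Our results say nothing about that problem.

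\begin{thebibliography}{99}

\bibitem{BCM} A. D. Brooke-Taylor, S. Cramer, S. K. Miller Edwards, \emph{A free two-generated left distributive algebra of elementary embeddings}, arXiv:2508.02244.

\bibitem{CHMT} S. Cramer, M.-C. Ho, S. K. Miller Edwards, N. Trang, \emph{Free left distributive algebras and a canonical extension}, arXiv:2604.08768.

\bibitem{DGHJ} A. S. Daghighi, M. Golshani, J. D. Hamkins, E. Je\v{r}\'abek, \emph{The foundation axiom and elementary self-embeddings of the universe}, in: Infinity, Computability, and Metamathematics, College Publications, 2014.

\bibitem{Dehornoy1} P. Dehornoy, \emph{Braid groups and left distributive operations}, Transactions of the American Mathematical Society \textbf{345} (1994), 115--150.

\bibitem{Dehornoy2} P. Dehornoy, \emph{Braids and Self-Distributivity}, Progress in Mathematics 192, Birkh\"auser, 2000.

\bibitem{Dimonte} V. Dimonte, \emph{LD-algebras beyond I0}, arXiv:1701.01343.

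\bibitem{DJ} R. Dougherty, T. Jech, \emph{Finite left-distributive algebras and embedding algebras}, Advances in Mathematics \textbf{130} (1997), 201--241.

\bibitem{Jech} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{Kubis} W. Kubi\'s, \emph{Fra\"{\i}ss\'e sequences: category-theoretic approach to universal homogeneous structures}, Annals of Pure and Applied Logic \textbf{165} (2014), 1755--1811.

\bibitem{Laver} R. Laver, \emph{The left distributive law and the freeness of an algebra of elementary embeddings}, Advances in Mathematics \textbf{91} (1992), 209--231.

\bibitem{Suzuki} A. Suzuki, \emph{No elementary embedding from $V$ into $V$ is definable from parameters}, Journal of Symbolic Logic \textbf{64} (1999), 1591--1594.

\end{thebibliography}

\end{document}
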